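\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tchi}{\widetilde\chi}

\title{Pushing flow around a cycle:\\
a short proof of the Guillemin--Rassart chamber theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guillemin and Rassart proved that the $q$-analogue of the type $A$ Kostant
partition function that arises in signature quantization is polynomial on
each open cell of the usual chamber complex. Their proof rests on the
structure theorem for vector partition functions. We give a proof from the
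definitions, under a page long, whose only device is to push one unit of
flow around a cycle. We also find the exact degrees on every cell, and give
short proofs of the other four theorems of their paper, including the
branching rule.
\end{abstract}

\section{The theorem and its background}

Let $E=\{(i,j):1\le i<j\le n+1\}$ be the edge set of the complete graph,
with $(i,j)$ directed from $i$ to $j$, and let $N=|E|=\binom{n+1}2$. The
positive roots of $A_n$ are the vectors
$\alpha_{ij}=\varepsilon_i-\varepsilon_j\in\R^{n+1}$ for $(i,j)\in E$. They
generate the lattice $L=\{\mu\in\Z^{n+1}:\sum_i\mu_i=0\}$. For $k\in\R^E$ put
\[
Mk=\sum_{e\in E}k_e\alpha_e,\qquad \supp k=\{e:k_e\ne0\}.
\]
A \emph{$\mu$-flow} is a vector $k\in\Z_{\ge0}^E$ with $Mk=\mu$. Each
$\mu\in L$ has finitely many flows, since $k_{ij}\le\mu_1+\dots+\mu_i$. The
$q$-analogue of the Kostant partition function studied in \cite{GR} is
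\[
K_q(\mu)=\sum_{\mu\text{-flows }k}q^{|\supp k|}.
\]

The \emph{chamber complex} is the common refinement of the simplicial cones
spanned by $n$ linearly independent positive roots. It subdivides the
\emph{positive cone} $M(\R_{\ge0}^E)$, outside which $K_q$ vanishes. An
\emph{open cell} is the relative interior of one of its cells, of any
dimension. Each of the simplicial cones, and each of their faces, is a union
of cells. Removing from such a face its proper faces gives the property we use:
\begin{equation}\tag{$*$}\label{cell}
\begin{minipage}{0.85\textwidth}
If the roots $\alpha_e$, $e\in S$, are linearly independent, then every open
cell is contained in or disjoint from
$C_S=\{\sum_{e\in S}t_e\alpha_e:\text{all }t_e>0\}$.
\end{minipage}
\end{equation}

\begin{theorem}[{\cite[Theorem 7.3]{GR}}]\label{main}
On the lattice points of each open cell, $K_q(\mu)$ agrees with a polynomial
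in $\mu$ of degree at most $\binom n2$, whose coefficients lie in $\Q[q]$ and
have degree at most $\binom{n+1}2$.
\end{theorem}

The statement in \cite{GR} omits the words ``at most''. Its proof gives these
upper bounds, and its $A_2$ example shows that the degrees can drop on the
boundary. We show in Section~\ref{degrees} that both bounds are attained on
every open cell in the interior of the positive cone.

\paragraph{Previous proofs.}
Guillemin and Rassart use generating functions and inclusion--exclusion to
write $K_q$ in terms of the partition functions of all subsets of the
positive roots. They compare the chamber complexes of these subsets, and
quote the unimodularity of $A_n$. The polynomiality itself and the degree
bound are then quoted from the structure theorem for vector partition
functions, due to Blakley, Dahmen--Micchelli and Sturmfels \cite{Bl,DM,St}.

That theorem contains the case $q=1$ of Theorem~\ref{main}, and it carries the
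difficulty. It has proofs by multivariate splines \cite{DM}, by residues
\cite{BV,SV}, and by multivariate partial fractions combined with iterated
summation \cite{Mi}. Ardila and Brugall\'e \cite[Section 4]{AB} deduce from it
a version with polynomial weights. For the type $A$ partition function,
Alexandersson \cite[Lemma 2.3]{Al} recently gave a short telescoping proof of
a weaker property, eventual polynomiality along a single affine ray.

\paragraph{What is new.}
The contribution is the proof in Section~\ref{proof}, based on the
recursion~\eqref{rec}, which I have not found in the literature. It replaces
both the reduction in \cite{GR} and the structure theorem behind it. It uses
no generating functions, partial fractions, residues, triangulations or
Ehrhart theory, and it quotes no earlier result.

The saving comes from summing in a direction in the kernel of $M$. The usual
recursion for partition functions compares $\mu$ with $\mu-\alpha$, which may
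lie in another cell. In ours $\mu$ never moves. Thus no wall is crossed, and
cells of all dimensions are treated at once. The recursion also counts flows
by their exact support, which is what $K_q$ requires.

The ingredients have precedents. Removing one linear dependence at a time is
the principle of the algorithms in \cite{LZ,Mi}, and Sam and Woods \cite{SW}
used discrete antiderivatives to prove Ehrhart's theorem. The general
structure theorem also covers closed chambers and non-unimodular matrices; we
neither need nor reprove those statements.

Section~\ref{reps} proves the remaining theorems of \cite{GR}. It is
independent of Sections~\ref{proof} and~\ref{degrees}.

\section{Proof of Theorem \ref{main}}\label{proof}

For $S\subseteq E$, a polynomial $f\in\Q[k_e:e\in E]$ and $\mu\in L$, put
\[
T_Sf(\mu)=\sum_{\substack{\mu\text{-flows }k\\ \supp k=S}}f(k),
\qquad
d(S)=\dim\{c\in\ker M:\supp c\subseteq S\}.
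\]
Then $K_q=\sum_{S\subseteq E}q^{|S|}\,T_S1$, where $|S|\le N$ and
$d(S)\le N-n=\binom n2$. So Theorem~\ref{main} follows from the case $f=1$ of
the next statement.

\begin{proposition}\label{prop}
On the lattice points of each open cell, $T_Sf$ agrees with a polynomial over
$\Q$ of degree at most $\deg f+d(S)$.
\end{proposition}

\begin{proof}
We induct on $|S|$, for all $f$ at once. Forests and cycles refer to the
underlying undirected graph.

\emph{Suppose that $S$ is a forest.} Let $k$ be a real vector with
$\supp k\subseteq S$ and $Mk=\mu$. For $e=(i,j)\in S$, let $U$ be the vertex
set of the component of $i$ in $S\setminus\{e\}$. Adding the coordinates of
$Mk=\mu$ indexed by $U$ gives $k_e=\sum_{v\in U}\mu_v$. Hence $k=\ell(\mu)$
for a linear map $\ell$ with integer coefficients that depends only on $S$.
In particular, the roots indexed by $S$ are independent, and $k$ is integral
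when $\mu$ is. Therefore $T_Sf(\mu)$ equals $f(\ell(\mu))$ if $\mu\in C_S$,
and $0$ otherwise. Now apply~\eqref{cell}.

\emph{Suppose that $S$ contains a cycle.} Traverse the cycle in the direction
of one of its edges $e_0$. Let $P$ and $Q$ be its sets of forward and backward
edges. Let $c$ be $1$ on $P$, $-1$ on $Q$ and $0$ elsewhere, so that $Mc=0$.
Choose a polynomial $g$ over $\Q$ with
\[
g(k+c)=g(k)+f(k),\qquad \deg g\le\deg f+1.
\]
To construct it, use the coordinates $t=k_{e_0}$ and $u_e=k_e-c_et$ for
$e\ne e_0$. Adding $c$ increases $t$ by $1$ and fixes $u$. Write
$f=\sum_jp_j(u)\binom tj$ and take $g=\sum_jp_j(u)\binom t{j+1}$.

Adding $c$ turns the conditions ``$k\ge0$ on $P$, $k\ge1$ on $Q$'' into
``$k\ge1$ on $P$, $k\ge0$ on $Q$''. It changes neither $Mk$ nor any other
coordinate. So it is a bijection
\[
\{\mu\text{-flows }k: S\setminus P\subseteq\supp k\subseteq S\}
\longrightarrow
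\{\mu\text{-flows }k: S\setminus Q\subseteq\supp k\subseteq S\}.
\]
Summing $g$ over the second set therefore gives
$\sum_{I\subseteq P}T_{S\setminus I}(g+f)=\sum_{I\subseteq Q}T_{S\setminus I}\,g$.
The term $T_Sg$ occurs on both sides, and cancelling it leaves
\begin{equation}\label{rec}
T_Sf=\sum_{\emptyset\ne I\subseteq Q}T_{S\setminus I}\,g
\;-\sum_{\emptyset\ne I\subseteq P}T_{S\setminus I}(g+f).
\end{equation}
In each term on the right, $d(S\setminus I)\le d(S)-1$, because $c$ is
supported in $S$ but not in $S\setminus I$. By induction, each term is
polynomial on the cell, of degree at most $(\deg f+1)+(d(S)-1)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{example}
For $A_2$, take $S=E$, $P=\{13\}$, $Q=\{12,23\}$, $f=1$ and $g=k_{13}$. Then
\eqref{rec} reads
\[
T_E1=T_{\{12,13\}}k_{13}+T_{\{23,13\}}k_{13}+T_{\{13\}}k_{13}-T_{\{12,23\}}1 .
\]
At $\mu=a\alpha_{12}+b\alpha_{23}$ with $a,b>0$, this equals $\min(a,b)-1$.
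Adding the contributions of the forests gives
$K_q(\mu)=(\min(a,b)-1)q^3+2q^2$ for $a\ne b$, and
$K_q(\mu)=(a-1)q^3+q^2+q$ for $a=b$, as in \cite[Section 7.1]{GR}.
\end{example}

\section{The exact degrees}\label{degrees}

The coordinates of $\mu$ in the basis of simple roots $\alpha_{r,r+1}$ are
$a_r=\mu_1+\dots+\mu_r$, for $1\le r\le n$. By \eqref{cell}, applied to sets
of simple roots, the set $\{r:a_r>0\}$ is constant on each open cell $D$. Let
$m_1,\dots,m_s$ be the lengths of its maximal runs of consecutive integers.

\begin{proposition}
On $D$, the function $K_q$ has degree exactly $\sum_j\binom{m_j}2$ in $\mu$
and exactly $\sum_j\binom{m_j+1}2$ in $q$. If $D$ lies in the interior of the
positive cone, these degrees are $\binom n2$ and $\binom{n+1}2$.
\end{proposition}

\begin{proof}
Let $R=\{(i,j)\in E:a_i,\dots,a_{j-1}>0\}$. Then
$|R|=\sum_j\binom{m_j+1}2$. The simple roots in $R$ form a basis of its span,
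so $d(R)=\sum_j\binom{m_j}2$ is the number of non-simple roots in $R$. The
equation $Mk=\mu$ says that
\begin{equation}\label{cut}
a_r=\sum_{i\le r<j}k_{ij}\qquad(1\le r\le n).
\end{equation}
So for $\mu\in D$ every $\mu$-flow is supported in $R$, and
Proposition~\ref{prop} bounds the two degrees by $d(R)$ and $|R|$.

For the lower bounds, fix a lattice point $\mu$ of the rational cone $D$ and
an integer $t\ge1$. Give the non-simple roots in $R$ arbitrary values in
$\{1,\dots,t\}$, and the roots outside $R$ the value $0$. Equations
\eqref{cut} for $Nt\mu$ determine integer values on the simple roots in $R$,
each at least $Nt-(N-1)t>0$. Hence the coefficient of $q^{|R|}$ in
$K_q(Nt\mu)$ is at least $t^{d(R)}$ for every $t\ge1$. Both bounds are
therefore attained.
\end{proof}

\section{The multiplicity and branching formulas}\label{reps}

Let $V_\lambda$ be the irreducible representation with highest weight
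$\lambda$ of a complex semisimple Lie algebra. Let $W$ be the Weyl group and
$\rho$ half the sum of the positive roots. For strictly dominant $\lambda$ put
$\tV_\lambda=V_{\lambda-\rho}\otimes V_\rho$, with character $\tchi_\lambda$.
Define $K_q$ from the positive roots as before.

For $\GL_m(\mathbb C)$ we take $\rho=(m-1,\dots,1,0)$, and the strictly
dominant weights are the strictly decreasing $\lambda\in\Z^m$. For
$\nu\in\Z^{m-1}$, write $\nu\lhd\lambda$ if
$\lambda_j\ge\nu_j\ge\lambda_{j+1}$ for all $j$. Put
$\nabla(\lambda,\nu)=\#\{j:\lambda_j>\nu_j>\lambda_{j+1}\}$ and
$|\lambda|=\sum_j\lambda_j$.

\begin{theorem}[{\cite[Theorems 2.1, 3.1, 5.1, 6.1]{GR}; part (a) is from \cite{GSW}}]
Let $\lambda$ and $\mu$ be strictly dominant.
\begin{enumerate}
\item[(a)] The weight $\beta$ has multiplicity
$\sum_{w\in W}\sgn(w)K_2(w\lambda-\beta)$ in $\tV_\lambda$.
\item[(b)] $\tV_\lambda\otimes\tV_\mu$ is a direct sum of representations
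$\tV_\nu$ with $\nu$ strictly dominant, in which $\tV_\nu$ occurs
$\sum_{v,w\in W}\sgn(vw)K_2(v\lambda+w\mu-\nu)$ times.
\item[(c)] For $m\ge2$, the restriction of $\tV_\lambda$ from $\GL_m$ to
$\GL_{m-1}$ is $\bigoplus_\nu2^{\nabla(\lambda,\nu)}\tV_\nu$, where $\nu$ runs
over the strictly decreasing sequences with $\nu\lhd\lambda$.
\item[(d)] For $\GL_m$, the dimension of $\tV_\lambda$ is the sum of
$\prod_{i=2}^m2^{\nabla(\lambda^{(i)},\lambda^{(i-1)})}$ over all chains
$\lambda^{(1)}\lhd\dots\lhd\lambda^{(m)}=\lambda$ of strictly decreasing
sequences. The multiplicity of the weight $\beta$ is the same sum over the
chains with $|\lambda^{(i)}|=\beta_1+\dots+\beta_i$ for all $i$.
\end{enumerate}
\end{theorem}

For (a) and (b) we only condense the arguments of \cite{GR}. Part (c) is
proved there from the ordinary branching rule, the dual Pieri rule and a case
analysis of strips. Parts (c) and (d) also follow from the theory of
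Hall--Littlewood polynomials at $t=-1$ \cite[Chapter III]{Ma}, and (d) is a
special case of Tokuyama's formula \cite{To}. We use none of these results.
Instead we insert one extra factor into the classical determinant proof of
Weyl's branching rule, and we claim no novelty for that technique.

\begin{proof}
Put $A_\lambda=\sum_{w\in W}\sgn(w)e^{w\lambda}$. We use Weyl's character and
denominator formulas \cite[Lecture 24]{FH}: the character of $V_\lambda$ is
$A_{\lambda+\rho}/A_\rho$, and $A_\rho=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$.
Doubling all exponents in the latter gives $A_{2\rho}$. Hence
\begin{equation}\label{char}
\tchi_\lambda=\frac{A_\lambda A_{2\rho}}{A_\rho^2}=A_\lambda\Pi,
\qquad
\Pi=\prod_{\alpha>0}\frac{1+e^{-\alpha}}{1-e^{-\alpha}}
=\sum_\gamma K_2(\gamma)e^{-\gamma},
\end{equation}
where the last step uses $(1+z)/(1-z)=1+2z+2z^2+\cdots$.

(a) Take the coefficient of $e^\beta$ in \eqref{char}.

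(b) Decompose $V_{\lambda-\rho}\otimes\tV_\mu$ into irreducibles and tensor
with $V_\rho$. This gives $\tV_\lambda\otimes\tV_\mu=\bigoplus_\nu n_\nu\tV_\nu$
with integers $n_\nu\ge0$. By \eqref{char},
$A_\lambda A_\mu\Pi=\sum_\nu n_\nu A_\nu$. Take the coefficient of $e^\nu$ for
strictly dominant $\nu$.

(c) For $\GL_m$, formula \eqref{char} reads
\[
\tchi_\lambda=\Pi_m\det\bigl(x_i^{\lambda_j}\bigr)_{i,j\le m},
\qquad \Pi_m=\prod_{i<j\le m}\frac{x_i+x_j}{x_i-x_j}.
\]
Set $x_m=1$. For $j=1,\dots,m-1$ in turn, subtract column $j+1$ from column
$j$. The last row becomes $(0,\dots,0,1)$. Expand along it, and move the factor
$(x_i+1)/(x_i-1)$ of $\Pi_m$ into row $i$:
\[
\tchi_\lambda(x_1,\dots,x_{m-1},1)=\Pi_{m-1}
\det\Bigl(\frac{x_i+1}{x_i-1}
\bigl(x_i^{\lambda_j}-x_i^{\lambda_{j+1}}\bigr)\Bigr)_{i,j<m}.
\]
For integers $a>b$ we have
\[
\frac{x+1}{x-1}(x^a-x^b)=x^a+2\sum_{a>r>b}x^r+x^b.
\]
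By linearity in each column, the last determinant is therefore
$\sum_{\nu\lhd\lambda}2^{\nabla(\lambda,\nu)}\det(x_i^{\nu_j})_{i,j<m}$. If
$\nu$ is not strictly decreasing, its determinant has two equal columns and
vanishes. Otherwise $\Pi_{m-1}\det(x_i^{\nu_j})=\tchi_\nu$. The two
representations in (c) thus have the same character.

(d) Since $\tchi_\lambda$ is homogeneous of degree $|\lambda|$, part (c) gives
\[
\tchi_\lambda(x_1,\dots,x_m)=\sum_\nu2^{\nabla(\lambda,\nu)}\,
\tchi_\nu(x_1,\dots,x_{m-1})\,x_m^{|\lambda|-|\nu|},
\]
summed over strictly decreasing $\nu\lhd\lambda$. Iterate down to
$\tchi_{(a)}(x_1)=x_1^a$. The coefficient of $x^\beta$ gives the multiplicity,
and setting every $x_i=1$ gives the dimension.
\end{proof}

\end{document}
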